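\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{An elementary proof of the stability of equilibria of\\
$8$, $9$, $10$ and $11$ vortices on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equilibria of $N$ identical point vortices on the sphere. Constantineau,
Garc\'ia-Azpeitia, Garc\'ia-Naranjo and Lessard showed with a computer-assisted proof that
the candidate ground states for $N=8,9,10,11$ are non-degenerate local minima of the energy,
and hence stable. We prove this theorem without a computer. In suitable complex coordinates
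the second variation is $(N-1)\|w\|^2+\re(w^TAw)$, so it suffices that the fourth singular
value of the symmetric matrix $A$ be less than $N-1$. The Fourier blocks of $A$ have a closed
form, and the inequality follows by Gaussian elimination in matrices of size at most $6$,
rounded to two decimals. The same expansion gives existence of the equilibrium for $N=11$.
\end{abstract}

\noindent{\em Keywords:} $N$-vortex problem, stability, Fekete points, singular values.\\
{\em 2020 MSC:} 76B47, 37J25, 70K42, 31C20.

\section{Introduction}

The motion of $N$ identical point vortices on the unit sphere is a Hamiltonian system on the
set $M\subset (S^2)^N$ of configurations without collisions. Its energy
\[
H(v)=-\sum_{j<k}\ln\|v_j-v_k\|^2
\]
is invariant under $SO(3)$. The equilibria are the critical points of $H$, and the global
minimisers are called \emph{ground states} or \emph{Fekete points}. An equilibrium $a$ is a
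\emph{non-degenerate local minimum} if $d^2H(a)$ is positive semi-definite and its kernel is
the tangent space of the orbit $SO(3).a$. It is \emph{$SO(3)$-stable} if solutions starting
near $a$ remain near this orbit.

Constantineau, Garc\'ia-Azpeitia, Garc\'ia-Naranjo and Lessard \cite[Theorem 6.1]{CGGL} proved
that the candidate ground states for $N=8,9,10,11$ have both properties. They construct a
symmetry-adapted symplectic slice and enclose the eigenvalues on it in interval arithmetic,
using a Newton--Kantorovich theorem and, for clustered eigenvalues, validated winding numbers.
Kryvonos, Liehr and Taylor \cite{KLT} have since proved global minimality for $N=8$, and Xie,
Wu and Xie \cite{XWX} have solved the analogous problem for the Coulomb energy with $N=11$.
Both proofs are computer-assisted. We know of no earlier proof of the theorem of \cite{CGGL}
that can be checked by hand.

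To describe the configurations, give the point $(x,y,h)\in S^2$ the stereographic coordinate
$z=(x+iy)/(1+h)$, so that the North pole is $z=0$. The \emph{ring} of $m$ vortices generated by
$z$ consists of the points $\epsilon^sz$, $0\le s<m$, where $\epsilon=e^{2\pi i/m}$. A
configuration made of such rings and possibly of poles is called \emph{$\Z_m$-symmetric}.
The four configurations are listed in Table \ref{tab:conf}, where
\[
q=\frac{1-\eta}{1+\eta},\qquad P(y)=64y^4+105y^3-87y^2-45y+27,
\]
and, for $N=11$,
\begin{equation}\label{eq:z11}
z_1=0.563794,\quad z_2=1.878297,\quad z_3=3.043614\,i,\quad
z_4=\bar z_5=0.414065+0.730549\,i .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|l|l|}
\hline
$N$&$m$&ring generators&poles&height $\eta>0$ of the top ring\\ \hline
8&4&$q^{1/2},\ e^{i\pi/4}q^{-1/2}$&none&$\eta^2=(2\sqrt{58}-13)/7$\\
9&3&$q^{1/2},\ e^{i\pi/3},\ q^{-1/2}$&none&$\eta^2$ is the least positive root of $P$\\
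10&4&$q^{1/2},\ e^{i\pi/4}q^{-1/2}$&both&$\eta^2=(2\sqrt{106}-19)/9$\\
11&2&$z_1,\dots,z_5$ in \eqref{eq:z11}&North&--\\ \hline
\end{tabular}
\caption{The configurations. The one for $N=11$ is an approximate equilibrium.}
\label{tab:conf}
\end{table}

\subsection{Contributions}

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] For $N=8,9,10$ the configuration in Table \ref{tab:conf} is an equilibrium and a
non-degenerate local minimum of $H$.
\item[(ii)] For $N=11$, let $\mathcal U$ be the set of configurations obtained by moving each
vortex of the one in Table \ref{tab:conf} by a spherical distance at most $10^{-4}$. Then
$\mathcal U$ contains a $\Z_2$-symmetric equilibrium with five rings and the North pole, and
every equilibrium in $\mathcal U$ is a non-degenerate local minimum of $H$.
\end{enumerate}
All these equilibria are $SO(3)$-stable.
\end{theorem}

This contains \cite[Theorem 6.1]{CGGL}. For $N\le10$ the configurations are the same. For
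$N=11$, rotate the generators $u_1,\dots,u_5$ of \cite[Section 6.1]{CGGL} about the vertical
axis until $u_1$ has a positive real coordinate. Their coordinates are then within $10^{-6}$ of
$z_1,-z_5,-z_4,z_2,-z_3$, so the equilibrium considered there lies in $\mathcal U$ after
relabelling. We do not recompute its position to thirteen digits, since (ii) applies to the
whole of $\mathcal U$.

\subsubsection*{Stability.}
Apart from an explicit term, $H$ is the real part of a holomorphic function. As a result the
second variation has eigenvalues $N-1\pm\sigma_k$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the
singular values of an $N\times N$ matrix. We only need to count the $\sigma_k$ that reach $N-1$.
No slice has to be constructed, no eigenvalue has to be enclosed, and clustering is harmless.
The arithmetic that remains is displayed in Section \ref{s:proof} and can be repeated on a
pocket calculator.

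Counting a Morse index by singular values is a known device: see Douglas, Shiffman and Zelditch
\cite[Lemma 7.1]{DSZ} for norms of holomorphic sections, and Roberts \cite{Ro} for the pairing
of eigenvalues for planar vortices. The scalar term reflects the constancy of the Laplacian of
$H$, used by Beltr\'an \cite{Be}. The use of Fourier modes on vortex rings follows Laurent-Polz,
Montaldi and Roberts \cite{LMR}, as does \cite{CGGL}.

\subsubsection*{Existence.}
For $N=11$ we minimise $H$ on a small ball in a five-dimensional family with two mirror
symmetries, and apply symmetric criticality \cite{Pa}. This family appears in \cite{RR}, and is
combined with symmetric criticality and interval arithmetic in \cite{XWX}.

\subsection{Structure of the paper}
Section \ref{s:prelim} recalls some standard facts. Section \ref{s:hess} derives the stability
criterion and Section \ref{s:rings} the Fourier blocks. Theorem \ref{th:main} is proved in
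Section \ref{s:proof}. Section \ref{s:branches}, which is not needed for that proof, recovers the
local branches of relative equilibria of \cite{CGGL}. The numerical enclosures of relative
equilibria in \cite[Sections 6.2, 6.3]{CGGL}, and unequal vortex strengths, are not treated.

\section{Preliminaries}\label{s:prelim}

Throughout, $N\ge3$ and $\nu:=N-1$.

\begin{lemma}\label{l:stab}
If $a$ is an equilibrium and $d^2H(a)$ is positive definite on a real subspace of codimension
$3$, then $a$ is a non-degenerate local minimum and is $SO(3)$-stable.
\end{lemma}
\begin{proof}
The action of $SO(3)$ is free, so the tangent space of the orbit is a $3$-dimensional subspace
of the kernel of $d^2H(a)$. It is therefore a complement of the given subspace, which proves
the first claim. By Taylor's formula and invariance, $H>H(a)$ at all points near the compact
orbit and outside it. Since $H$ is conserved, it is a Lyapunov function for the orbit.
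\end{proof}

We use two facts from linear algebra. The \emph{pivots} of a real symmetric matrix are the
ratios of its consecutive leading principal minors, as produced by Gaussian elimination. If
none vanishes, the matrix has as many negative eigenvalues as negative pivots (Sylvester).
Next, changing each entry of a $d\times d$ matrix by at most $\varepsilon$ changes it by at most
$d\varepsilon$ in operator norm, and so moves each singular value by at most $d\varepsilon$ (Weyl).

\section{The second variation of the energy}\label{s:hess}

\subsection{A criterion in terms of singular values}

Represent the point $z=\alpha/\beta$ by $\psi=(\alpha,\beta)\in\C^2$, and put
$\psi^\perp=(\bar\beta,-\bar\alpha)$ and $[\psi,\psi']=\alpha\beta'-\beta\alpha'$. The chordal
distance is given by
\[
\|v-v'\|^2=\frac{4\,|[\psi,\psi']|^2}{\|\psi\|^2\|\psi'\|^2}.
\]
Fix $a\in M$, not necessarily an equilibrium, and unit representatives $\psi_j$ of its vortices.
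We use $w\in\C^N$ as coordinates near $a$, placing the $j^{th}$ vortex at
$\psi_j+w_j\psi_j^\perp$. This moves it by the spherical distance $2\arctan|w_j|$. For $j\ne k$ let
\[
d_{jk}=[\psi_j,\psi_k],\qquad c_{jk}=\frac{[\psi_j^\perp,\psi_k]}{d_{jk}},\qquad
e_{jk}=\frac{\bar d_{jk}}{d_{jk}},\qquad
D_{jk}=1+c_{jk}w_j+c_{kj}w_k+e_{jk}w_jw_k .
\]
By bilinearity $[\psi_j+w_j\psi_j^\perp,\psi_k+w_k\psi_k^\perp]=d_{jk}D_{jk}$. Hence, for small $w$,
\begin{equation}\label{eq:exact}
H(w)=H(0)+\nu\sum_j\ln(1+|w_j|^2)-2\re F(w),\qquad F=\sum_{j<k}\ln D_{jk}.
\end{equation}
Define a vector $g$ and a complex symmetric matrix $A$ by
\begin{equation}\label{eq:A}
g_j=\sum_{k\ne j}c_{jk},\qquad A_{jj}=\sum_{k\neq j}c_{jk}^2,\qquad
A_{jk}=-\frac1{d_{jk}^2}\quad(j\ne k).
\end{equation}
The number $[\psi_j^\perp,\psi_k]$ is the Hermitian product of $\psi_j$ and $\psi_k$, and its
squared modulus is $1-|d_{jk}|^2$. It follows that
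\begin{equation}\label{eq:mod}
c_{jk}c_{kj}-e_{jk}=A_{jk},\qquad 1+|c_{jk}|^2=|A_{jk}|=\frac{4}{\|a_j-a_k\|^2}.
\end{equation}

\begin{lemma}\label{l:crit}
We have
\[
H(w)=H(0)-2\re(g^Tw)+Q_0(w)+O(\|w\|^3),\qquad Q_0(w):=\nu\|w\|^2+\re(w^TAw).
\]
Moreover, $Q_0(w)\ge(\nu-\sigma_4(A))\|w\|^2$ on a real subspace of codimension $3$. In particular,
if $g=0$ and $\sigma_4(A)<\nu$, then $a$ is an $SO(3)$-stable, non-degenerate local minimum.
\end{lemma}
\begin{proof}
By \eqref{eq:mod}, $F=g^Tw-\frac12w^TAw+O(\|w\|^3)$, and \eqref{eq:exact} gives the expansion.
The real quadratic form $\re(w^TAw)$ is represented by the self-adjoint real-linear map
$Tw=\overline{Aw}$. This map anticommutes with multiplication by $i$, and $T^2=A^*A$. Its
eigenvalues are thus $\pm\sigma_k(A)$. Take the orthogonal complement of eigenvectors for
$-\sigma_1,-\sigma_2,-\sigma_3$. The last claim follows from Lemma \ref{l:stab}.
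\end{proof}

\subsection{A perturbation estimate}

Let $Q_w$ denote half the Hessian of \eqref{eq:exact} at $w$, and let
$\delta:=\tan(5\cdot10^{-5})$.

\begin{lemma}\label{l:pert}
Let $N=11$ and $\|a_j-a_k\|^2\ge4/5$ for all $j\ne k$. If $\max_j|w_j|\le\delta$, then
$|Q_w(\xi)-Q_0(\xi)|\le0.04\,\|\xi\|^2$ for all $\xi\in\C^{11}$.
\end{lemma}
\begin{proof}
The contribution of $F$ to $Q_w$ is $\re(\xi^TA(w)\xi)$, where $A(w)=-F''(w)$ has entries
\[
A(w)_{jk}=\frac{A_{jk}}{D_{jk}^2},\qquad
A(w)_{jj}=\sum_{k\ne j}\frac{(c_{jk}+e_{jk}w_k)^2}{D_{jk}^2}.
\]
By \eqref{eq:mod}, $|A_{jk}|\le5$ and $|c_{jk}|\le2$. So $|D_{jk}-1|\le4\delta+\delta^2$ and
$|D_{jk}^{-2}-1|\le8.1\delta$. Each off-diagonal entry changes by at most $40.5\delta$, and each
summand of a diagonal entry by at most $4.1\delta+4(8.1\delta)=36.5\delta$. The symmetric matrix
$A(w)-A$ therefore has absolute row sums, and hence norm, at most $770\delta$. The contribution
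of $\ln(1+|w_j|^2)$ differs from $|\xi_j|^2$ by at most $3\delta^2|\xi_j|^2$. Finally,
$770\delta+30\delta^2<0.04$.
\end{proof}

\section{Fourier blocks of symmetric configurations}\label{s:rings}

Let $a$ be $\Z_m$-symmetric, $m\ge2$, with ring generators $z_j$. A non-polar vortex $z$ has
height $h=(1-|z|^2)/(1+|z|^2)$ and distance $r=2|z|/(1+|z|^2)$ from the vertical axis. We
represent it by $\sqrt{r/2}\,(z^{1/2},z^{-1/2})$, the sign being irrelevant. We represent the
North pole $\mathsf N$ by $(0,1)$ and the South pole $\mathsf S$ by $(1,0)$. The coordinate $w$
then acts by
\begin{equation}\label{eq:chart}
z\mapsto z\,\frac{1+w/|z|}{1-|z|w}\quad\text{at a non-polar vortex},\qquad
0\mapsto w\quad\text{at }\mathsf N .
\end{equation}
Let $\pi_{\mathsf N},\pi_{\mathsf S}\in\{0,1\}$ record which poles are occupied, and let
$t_{jk}=(z_j^m+z_k^m)/(z_j^m-z_k^m)$.

\begin{lemma}\label{l:blocks}
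The vector $g$ vanishes at the poles, and on the $j^{th}$ ring it takes the value $g_j$ given by
\begin{equation}\label{eq:g}
r_jg_j=\nu h_j+\pi_{\mathsf N}-\pi_{\mathsf S}+m\sum_{k\ne j}t_{jk}.
\end{equation}
The singular values of $A$ are those of blocks $B_0,\dots,B_{m-1}$, where $B_{m-l}=B_l^T$ and
\begin{align}
B_l(j,k)&=-\frac{4m}{r_jr_k}\,\frac{x^l\,\big(l+(m-l)x^m\big)}{(1-x^m)^2},
\qquad x=\frac{z_j}{z_k},\quad j\ne k,\label{eq:off}\\
B_l(j,j)&=\nu+\frac{2h_jg_j}{r_j}-\sum_{k\ne j}\frac{r_k}{r_j}B_0(j,k)-\frac{2l(m-l)}{r_j^2}.
\label{eq:diag}
\end{align}
A vortex at $\mathsf N$ adds a row to $B_1$ and a column to $B_{m-1}$, and one at $\mathsf S$
adds a column to $B_1$ and a row to $B_{m-1}$, with
\begin{equation}\label{eq:pole}
B_1(\mathsf N,k)=-\frac{2\sqrt m}{r_kz_k},\qquad B_1(j,\mathsf S)=-\frac{2\sqrt m\,z_j}{r_j},
\qquad B_1(\mathsf N,\mathsf S)=-1 .
\end{equation}
If $m=2$, there are also the entries $B_1(\mathsf N,\mathsf N)=2\sum_kz_k^{-2}$ and
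$B_1(\mathsf S,\mathsf S)=2\sum_kz_k^2$.
\end{lemma}
\begin{proof}
For non-polar vortices $z\neq z'$ put $x=z/z'$ and $\tau=(z+z')/(z-z')$. Substitution gives
\[
c_{zz'}=\frac{h+\tau}{r},\qquad A_{zz'}=\frac{1-\tau^2}{rr'}=-\frac{4x}{rr'(1-x)^2}.
\]
The first formula also holds for $z'=\mathsf N,\mathsf S$, with $\tau=1,-1$. The sum of $\tau$
over the other vortices of the ring of $z_j$ is zero, and its sum over the $k^{th}$ ring is
$mt_{jk}$. This proves \eqref{eq:g}. Since $h^2+r^2=1$, we have
$c_{zz'}^2=1+2hc_{zz'}/r-(1-\tau^2)/r^2$, whence
\[
A_{zz}=\nu+\frac{2hg_z}{r}-\sum_{z'\ne z\text{ non-polar}}\frac{r'}{r}A_{zz'} .
\]
Let $f_{k,l}$ be the unit vector with entries $\epsilon^{ls}/\sqrt m$ at the vortices
$\epsilon^sz_k$ and zeros elsewhere. As $A_{zz'}$ is unchanged when $z$ and $z'$ are rotated
together, different values of $l$ are not coupled, and we set
$B_l(j,k)=f_{j,l}^*Af_{k,l}=\sum_s\epsilon^{ls}A_{z_j,\epsilon^sz_k}$. The symmetry of $A$ gives
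$B_{m-l}=B_l^T$. For $|x|<1$,
\[
\sum_{s=0}^{m-1}\frac{\epsilon^{ls}\,x\epsilon^{-s}}{(1-x\epsilon^{-s})^2}
=m\sum_{n\ge0}(l+mn)x^{l+mn}=m\,\frac{x^l(l+(m-l)x^m)}{(1-x^m)^2}.
\]
This identity of rational functions proves \eqref{eq:off}. Within a ring
$A_{z,\epsilon^sz}=r^{-2}\sin^{-2}(\pi s/m)$, so \eqref{eq:diag} follows from the classical sum
$\sum_{s=1}^{m-1}(1-\epsilon^{ls})\sin^{-2}(\pi s/m)=2l(m-l)$.

At the poles, $c_{\mathsf Nz}=-1/z$, $c_{\mathsf Sz}=z$ and $c_{\mathsf{NS}}=c_{\mathsf{SN}}=0$,
while $A_{\mathsf Nz}=-2/(rz)$, $A_{\mathsf Sz}=-2z/r$ and $A_{\mathsf{NS}}=-1$. Summing over
the rings gives the remaining statements. In particular
$A_{\mathsf{NN}}=A_{\mathsf{SS}}=0$ when $m\ge3$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Below, $a$ is the configuration in Table \ref{tab:conf}. We evaluate $g$, and then the blocks
$B_l$ after unitary changes of basis on the left and right. Each matrix $M_l$ is the result
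rounded to two decimals, with an error less than $0.006$ in every entry.

\subsection{The configurations with $N=8,9,10$}

Write $y=\eta^2$. By the symmetry between the hemispheres, \eqref{eq:g} vanishes on the equator
and has opposite values on the top and bottom rings. For $N=8,10$ the equation $g=0$ is thus
\[
\nu\eta=4\,\frac{1-q^4}{1+q^4}=\frac{16\eta(1+y)}{1+6y+y^2}.
\]
This means $7y^2+26y-9=0$ and $9y^2+38y-7=0$ respectively, and the values in Table
\ref{tab:conf} are solutions. For $N=9$, with $u=q^{3/2}$, the equation is
\[
8\eta=3\,\frac{1-u}{1+u}+3\,\frac{1+u^2}{1-u^2}=\frac{6\,(2+6y-(1-y)^{3/2})}{\eta\,(6+2y)},
\]
that is, $3(1-y)^{3/2}=6-6y-8y^2$. Now $P(y)=(6-6y-8y^2)^2-9(1-y)^3$, and $P$ decreases from
$27$ to $-1/8$ on $[0,1/2]$, where $6-6y-8y^2>0$. So its least positive root solves the equation.
All three configurations are therefore equilibria. For $N=8,9,10$ we have
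\[
\eta\approx0.564617,\ 0.703111,\ 0.420484,\qquad q\approx0.278268,\ 0.174322,\ 0.407971 .
\]

Here $x^m$ is real in \eqref{eq:off}. Multiplying row $j$ by $e^{-il\arg z_j}$ and column $k$ by
$e^{il\arg z_k}$ replaces $x^l$ by $|x|^l$, and $z_j,z_k$ by their moduli in \eqref{eq:pole}.
For $l\neq0$ we also reverse the order of the columns and change the overall sign. In $B_1$ for
$N=10$, the resulting rows are $(\mathsf N,1,2)$ and the columns are $(\mathsf S,2,1)$. We obtain
\begin{align*}
N=8:\quad&M_0=\begin{pmatrix}6.44&0.56\\0.56&6.44\end{pmatrix},\quad
M_1=\begin{pmatrix}6.34&2.36\\2.36&-1.50\end{pmatrix},\quad
M_2=\begin{pmatrix}3.57&5.30\\5.30&-3.57\end{pmatrix};\\
N=9:\quad&M_0=\begin{pmatrix}3.88&3.20&-0.38\\3.20&3.45&3.20\\-0.38&3.20&3.88\end{pmatrix},\quad
M_1=\begin{pmatrix}4.23&5.23&4.03\\5.23&0.55&-4.93\\4.03&-4.93&1.46\end{pmatrix};\\
N=10:\quad&M_0=\begin{pmatrix}6.96&2.04\\2.04&6.96\end{pmatrix},\quad
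M_1=\begin{pmatrix}1.00&2.82&6.90\\2.82&6.88&0.33\\6.90&0.33&-3.71\end{pmatrix},\quad
M_2=\begin{pmatrix}5.96&2.76\\2.76&-5.96\end{pmatrix}.
\end{align*}

\subsection{The configuration with $N=11$}

From \eqref{eq:z11} we find, to seven decimals,
\begin{gather*}
(10h_1,\dots,10h_4)=(5.1760765,\ -5.5830385,\ -8.0513634,\ 1.7291619),\\
t_{12}=-1.1980375,\quad t_{13}=-0.9336502,\quad t_{23}=-0.4483875,\quad t_{45}=0.5987740\,i,\\
t_{14}=-0.4781753+0.4641835\,i,\qquad t_{24}=0.7709347+0.2754056\,i,\\
t_{34}=1.0718222-0.1408138\,i .
\end{gather*}
The other values follow from $h_5=h_4$, $t_{kj}=-t_{jk}$ and $t_{j5}=\bar t_{j4}$ for $j\le3$.
Adding up in \eqref{eq:g} gives $|r_jg_j|<4\cdot10^{-6}$. All $r_j$ exceed $0.59$, so
\begin{equation}\label{eq:res}
\|g\|<3\cdot10^{-5}<0.9\,\delta .
\end{equation}
The closest vortices are $z_4$ and $-z_5$, with squared distance $0.94\ldots$, so Lemma
\ref{l:pert} applies.

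Replace $B_l$ by $U_l^TB_lU_l$, where the unitary maps $U_0$ and $U_1$ are
\[
U_0x=\Big(x_1,x_2,x_3,\tfrac{x_4+ix_5}{\sqrt2},\tfrac{x_4-ix_5}{\sqrt2}\Big),\qquad
U_1x=\Big(x_0,x_1,x_2,ix_3,\tfrac{x_4+ix_5}{\sqrt2},\tfrac{x_4-ix_5}{\sqrt2}\Big),
\]
and $x_0$ corresponds to $\mathsf N$. The results are real, and round to
\[
M_0=\begin{pmatrix}
0.89&-2.45&1.01&6.62&-2.98\\
-2.45&2.29&6.49&3.33&2.94\\
1.01&6.49&2.39&-1.25&-2.92\\
6.62&3.33&-1.25&4.48&1.32\\
-2.98&2.94&-2.92&1.32&6.73
\end{pmatrix},
\]
\[
M_1=\begin{pmatrix}
3.73&-5.86&-1.82&-1.57&-2.38&-4.21\\
-5.86&-1.84&-4.45&-2.64&2.47&-3.94\\
-1.82&-4.45&-0.62&-3.26&-0.08&4.54\\
-1.57&-2.64&-3.26&3.30&-3.93&4.53\\
-2.38&2.47&-0.08&-3.93&-6.06&1.32\\
-4.21&-3.94&4.54&4.53&1.32&0.31
\end{pmatrix}.
\]

\subsection{Stability}

Put $\lambda=\nu-0.1$. The matrices $M_l$ are real and symmetric, so the number of singular
values of $M_l$ above $\lambda$ is the total number of negative pivots of $\lambda I-M_l$ and
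$\lambda I+M_l$. Table \ref{tab:piv} lists these pivots.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|l|l|l|}
\hline
$N$&block&pivots of $\lambda I-M_l$&pivots of $\lambda I+M_l$\\ \hline
8&$M_0$&$0.46,\ \mathbf{-0.22}$&$13.34,\ 13.32$\\
&$M_1$ (twice)&$0.56,\ \mathbf{-1.55}$&$13.24,\ 4.98$\\
&$M_2$&$3.33,\ 2.03$&$10.47,\ 0.65$\\ \hline
9&$M_0$&$4.02,\ 1.90,\ \mathbf{-0.43}$&$11.78,\ 10.48,\ 10.73$\\
&$M_1$ (twice)&$3.67,\ \mathbf{-0.10},\ 8.43$&$12.13,\ 6.20,\ 0.84$\\ \hline
10&$M_0$&$1.94,\ \mathbf{-0.21}$&$15.86,\ 15.60$\\
&$M_1$ (twice)&$7.90,\ 1.01,\ \mathbf{-1.11}$&$9.90,\ 14.98,\ 0.20$\\
&$M_2$&$2.94,\ 12.27$&$14.86,\ 2.43$\\ \hline
11&$M_0$&$9.01,\ 6.94,\ 1.83,\ \mathbf{-0.19},\ 0.15$&$9.89,\ 10.68,\ 7.03,\ 3.09,\ 11.99\ ^*$\\
&$M_1$&$6.17,\ 6.17,\ 8.78,\ 5.39,\ 8.46,\ \mathbf{-0.25}$
&$13.63,\ 5.54,\ 4.10,\ 0.40,\ \mathbf{-5.11},\ 0.39$\\ \hline
\end{tabular}
\caption{Pivots, rounded to two decimals after the elimination. For $m\ge3$ the block $M_1$
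accounts for both $B_1$ and $B_{m-1}$. The entry marked $^*$ gives the pivots of $9I+M_0$;
their positivity implies that $\lambda I+M_0$ is positive definite as well.}
\label{tab:piv}
\end{table}

For each $N$ there are exactly three negative pivots. The rounding moves singular values by at
most $6\cdot0.006$, so in all four cases
\[
\sigma_4(A)\le\lambda+0.036=\nu-0.064 .
\]
Lemma \ref{l:crit} now proves the theorem for $N=8,9,10$.

For $N=11$, the set $\mathcal U$ is $\{\max_j|w_j|\le\delta\}$. By Lemmas \ref{l:crit} and
\ref{l:pert} there is a real subspace of codimension $3$ on which
\[
Q_w(\xi)\ge(0.064-0.04)\|\xi\|^2\qquad\text{for every }w\in\mathcal U .
\]
If $w$ is an equilibrium, then $2Q_w=d^2H(w)$. By Lemma \ref{l:stab}, it is a non-degenerate
local minimum and is $SO(3)$-stable.

\subsection{Existence for $N=11$}

The isometries $z\mapsto-z$ and $z\mapsto\bar z$ permute the vortices of $a$. By
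\eqref{eq:chart}, after the corresponding relabelling they act on $w$ by real orthogonal maps
that preserve $H$. Their common fixed space is
\[
W=\Big\{\sum_k(U_0x)_k\,f_{k,0}\ :\ x\in\R^5\Big\}.
\]
On $W$ we have $Q_0=10\|x\|^2+x^TU_0^TB_0U_0x$. Since $9I+M_0$ is positive definite, Lemma
\ref{l:pert} gives
\[
Q_w(\xi)\ge(1-0.03-0.04)\|\xi\|^2\ge0.9\,\|\xi\|^2\qquad(\xi\in W,\ \|w\|\le\delta).
\]
So if $w\in W$ and $\|w\|=\delta$, then by \eqref{eq:res}
\[
\frac{d}{dt}\Big|_{t=1}H(tw)=-2\re(g^Tw)+2\int_0^1Q_{tw}(w)\,dt\ \ge\ 2\delta\,(0.9\,\delta-\|g\|)>0 .
\]
The minimum of $H$ on the ball $\{w\in W:\|w\|\le\delta\}$ is therefore attained at an interior
point. There the gradient of $H$ is orthogonal to $W$. It also belongs to $W$, by invariance, so
it vanishes. This point is a $\Z_2$-symmetric equilibrium in $\mathcal U$, and the proof of
Theorem \ref{th:main} is complete.\qed

\section{Branches of relative equilibria}\label{s:branches}

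For completeness we give the reduction and continuation statements of
\cite[Theorems 3.5, 3.10 and Corollary 3.12]{CGGL} in coordinate-free form. The arguments are
standard. Let $\Phi(v)=\sum_jv_j$. The relative equilibria with angular velocity $\omega$ about
$e_3$ are the critical points of $H-\omega\Phi_3$.

Write $N=mn+p$, where $p\le2$, and $p=0$ if $m=1$. Let $R$ be the rotation by $2\pi/m$ about
$e_3$. Let $\rho$ send $u\in(S^2)^n$ to the configuration formed by the rings
$(Ru_j,\dots,R^mu_j)$ followed by $p$ prescribed poles. Put $M_n=\rho^{-1}(M)$ and
$\phi(u)=m\sum_ju_j\cdot e_3$.

\begin{proposition}
\begin{enumerate}
\item[(i)] The configurations fixed by $R$, up to the cyclic relabelling of each of the $n$
groups of $m$ vortices, form a submanifold. Its components are the embedded copies $\rho(M_n)$,
one for each placement of the poles. They are invariant, and $\rho$ conjugates the flow on them
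to the Hamiltonian flow of $H\circ\rho$ for $m$ times the product area form. The rotations about
$e_3$ act freely on $M_n$, preserve $H\circ\rho$, and have momentum map
$\phi=\Phi_3\circ\rho+\mathrm{const}$. If $m\ge2$, then $\Phi\circ\rho$ is vertical.
\item[(ii)] Suppose that $SO(2).b_0$ is a non-degenerate critical manifold of
$H\circ\rho-\omega_0\phi$. Then there is a smooth branch of relative equilibria
$\rho(b(\omega))$, defined near $\omega_0$, with $b(\omega_0)=b_0$. It is locally unique in
$\rho(M_n)$ up to $SO(2)$.
\item[(iii)] If $m\ge2$ and $\rho(b_0)$ is a non-degenerate local minimum of $H$, as in Theorem
\ref{th:main}, then (ii) applies with $\omega_0=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) A configuration is fixed exactly when each group is an $R$-orbit and the other vortices are
at poles. The set $M_n$ is connected because collisions have codimension $2$. The fixed set of a
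symmetry is invariant under the flow, so Hamilton's equations can be pulled back by $\rho$. As
$R$ preserves area, each generator contributes $m$ times its area form. The height generates the
rotation about $e_3$ on each sphere, which gives $\phi$. The action is free because the $u_j$
cannot all be poles. The claims about $\Phi$ follow from $\sum_sR^s=me_3e_3^T$ for $m\ge2$.

(ii) The function $H\circ\rho-\omega\phi$ descends to the manifold $M_n/SO(2)$, where the class of
$b_0$ is a non-degenerate critical point for $\omega=\omega_0$. Apply the implicit function
theorem and lift by a local section. The gradient of $H-\omega\Phi_3$ is tangent to $\rho(M_n)$,
so the resulting points are critical in $M$.

(iii) The form $d^2H$ is semi-definite, so the kernel of its restriction consists of the
infinitesimal rotations that are tangent to $\rho(M_n)$. These commute with $R$, and so are
rotations about $e_3$.
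\end{proof}

\begin{thebibliography}{9}
\bibitem{Be} C. Beltr\'an, Harmonic properties of the logarithmic potential and the
computability of elliptic Fekete points. \emph{Constr. Approx.} 37 (2013).
\bibitem{CGGL} K. Constantineau, C. Garc\'ia-Azpeitia, L. C. Garc\'ia-Naranjo and J.-P. Lessard,
Determination of stable branches of relative equilibria of the $N$-vortex problem on the sphere.
arXiv:2309.04320 (2023).
\bibitem{DSZ} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric
vacua. arXiv:math/0402326 (2004).
\bibitem{KLT} L. Kryvonos, L. Liehr and M. A. Taylor, Energy minimization for eight points on
the sphere. arXiv:2609.22077 (2026).
\bibitem{LMR} F. Laurent-Polz, J. Montaldi and M. Roberts, Point vortices on the sphere:
stability of symmetric relative equilibria. \emph{J. Geom. Mech.} 3 (2011), 439--486.
\bibitem{Pa} R. S. Palais, The principle of symmetric criticality. \emph{Comm. Math. Phys.} 69
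(1979), 19--30.
\bibitem{RR} R. L. Rathbun and W. J. M. Ridgway, Some spherical codes in $S^2$ and their
algebraic numbers. arXiv:2008.04880 (2020).
\bibitem{Ro} G. E. Roberts, Stability of relative equilibria in the planar $n$-vortex problem.
arXiv:1301.6194 (2013).
\bibitem{XWX} K. Xie, J. Wu and X. Xie, The Thomson problem for eleven points.
arXiv:2612.10505 (2026).
\end{thebibliography}

\end{document}
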